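\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,bm,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title{\bf Systems of small linear forms on manifolds:\\ divergence without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
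\maketitle

\begin{abstract}
Beresnevich, Bernik and Budarina proved a Khintchine type theorem for $m$ simultaneously small linear forms in $n+1$ variables whose coefficient vectors lie on analytic non-degenerate manifolds. Its divergence case requires a monotonic approximation function. We remove this requirement, for both Lebesgue and Hausdorff measures, whenever $3m\ge 2n+4$. The manifolds may be curves, so the result applies to the values of an integer polynomial at $m$ points. For all $n\ge3$ and $1\le m\le n$ we also remove it for almost every linear image of the given manifolds, with an exceptional set independent of the approximation function.
\end{abstract}

\noindent{\small {\em Key words}: Khintchine's theorem, small linear forms, non-degenerate curves, non-monotonic approximation functions, Hausdorff measure}

\medskip

\noindent\emph{AMS Subject classification}: 11J83, 11J13, 11K60

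\section{Introduction}

Mahler conjectured, and Sprind\v zuk \cite{Spr69} proved, that for any $\ve>0$ almost no real $x$ admits infinitely many integer polynomials $P$ of degree at most $n$ with $|P(x)|<H(P)^{-n-\ve}$. Here $H(P)$ is the largest modulus of a coefficient of $P$. We are concerned with the sharp form of this statement at several points. For $n\ge m\ge1$ and $\Psi:\N\to[0,+\infty)$, write $\cL_{n,m}(\Psi)$ for the set of $(x_1,\dots,x_m)\in\R^m$ at which
\begin{equation}\label{poly}
\max_{1\le j\le m}|P(x_j)|<\Psi(H(P))
\end{equation}
for infinitely many $P\in\Z[x]$ of degree at most $n$, and put
$$
S_{n,m}(\Psi)=\sum_{h=1}^\infty h^{n-m}\Psi(h)^m .
$$
The next result is due to Bernik \cite{Bernik} and Beresnevich \cite{Ber99,Ber05} for $m=1$, and to Beresnevich, Bernik and Budarina \cite{BBB} in the stated generality.

\medskip

\noindent\textbf{Theorem A\,:} {\it The set $\cL_{n,m}(\Psi)$ is Lebesgue null if $S_{n,m}(\Psi)<\infty$. It has full measure if $S_{n,m}(\Psi)=\infty$ and $\Psi$ is monotonic.}

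\medskip

For $n=m=1$ monotonicity cannot be omitted \cite{DS}. For $n\ge2$ and $m=1$ the problem of omitting it was raised in \cite{Ber05} as a higher degree version of the Duffin--Schaeffer conjecture. That conjecture is now a theorem \cite{KM}, but the higher degree problem appears to be open. The ubiquity method behind Theorem~A treats all heights up to a given bound together, so it does not handle a function $\Psi$ supported on an arbitrary sparse set. We solve the problem at $m$ points when $m$ is at least about two thirds of the degree.

\begin{theorem}\label{t1}
Let $m\le n$ and $3m\ge 2n+4$. Then, for every $\Psi:\N\to[0,+\infty)$, the set $\cL_{n,m}(\Psi)$ is null if $S_{n,m}(\Psi)<\infty$ and has full measure if $S_{n,m}(\Psi)=\infty$. The same is true if only primitive irreducible polynomials of degree $n$ are allowed in \eqref{poly}.
\end{theorem}

\subsection{Small linear forms on manifolds}

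For $1\le j\le m$ let $U_j\subset\R^{d_j}$ be an open ball and let $\vv f_j:U_j\to\R^{n+1}$ be an analytic map whose coordinates are linearly independent over $\R$. Put $U=U_1\times\dots\times U_m$ and $d=d_1+\dots+d_m$. We call the matrix function $Y$ on $U$ with rows $\vv f_1(\vv x_1),\dots,\vv f_m(\vv x_m)$ a \emph{non-degenerate system}. With $|\cdot|$ the supremum norm, let
$$
\cL(Y,\Psi)=\{\vv x\in U:\ |Y(\vv x)\vv a|<\Psi(|\vv a|)\text{ for infinitely many }\vv a\in\Z^{n+1}\setminus\{\vv0\}\}.
$$
We write $\lambda_d$ for Lebesgue measure and $\cH^g$ for Hausdorff measure. A dimension function $g$ is \emph{admissible} if $g(\rho)=\rho^{d-m}\tilde g(\rho)$, where $\tilde g$ is continuous and increasing, $\tilde g(0)=0$, and $\rho^{-m}\tilde g(\rho)$ is non-increasing. Theorems~2 and~4 of \cite{BBB} give the following.

\medskip

\noindent\textbf{Theorem B\,:} {\it Let $Y$ be a non-degenerate system. If $S_{n,m}(\Psi)<\infty$, then $\lambda_d(\cL(Y,\Psi))=0$. If $\Psi$ is monotonic and $g$ is admissible, then}
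\begin{equation}\label{div}
\sum_{h=1}^\infty h^n\,\tilde g\Big(\frac{\Psi(h)}h\Big)=\infty\quad\Longrightarrow\quad \cH^g(\cL(Y,\Psi))=\cH^g(U).
\end{equation}

For $g(\rho)=\rho^d$ the sum in \eqref{div} is $S_{n,m}(\Psi)$. When $n\ge2$ and the entries of $Y$ are independent variables, monotonicity was removed by Hussain and Kristensen \cite{HK}. They used the non-monotonic Khintchine--Groshev theorem, see \cite{Gal,BV10}. On general non-degenerate manifolds the recent Khintchine type theorems of \cite{BY,BD,BDY}, which concern simultaneous approximation, also assume monotonicity. We know of no earlier divergence theorem for arbitrary $\Psi$ in the present setting when the $\vv f_j$ are curves and $m<n$.

\subsection{Main results}

Say that $Y$ has \textbf{Property D} if \eqref{div} holds for every $\Psi:\N\to[0,+\infty)$ and every admissible $g$.

\begin{theorem}\label{t2}
Let $m\le n$, and suppose that $3m\ge2n+4$ or $m=n\ge2$. Then every non-degenerate system has Property~D. In particular, for every $\Psi:\N\to[0,+\infty)$,
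$$
\lambda_d(\cL(Y,\Psi))=\left\{\begin{array}{cl}0&\text{if }S_{n,m}(\Psi)<\infty,\\[1ex]
\lambda_d(U)&\text{if }S_{n,m}(\Psi)=\infty.\end{array}\right.
$$
\end{theorem}

The convergence statement is that of Theorem~B, and the case $m=n$ is Gallagher's theorem \cite{Gal} in other coordinates. What is new is divergence for $m<n$. Our second result places no restriction on $m$.

\begin{theorem}\label{t3}
Let $n\ge3$, $1\le m\le n$, and let $Y$ be a non-degenerate system. Then $Y\gamma$ has Property~D for almost every $\gamma\in\GL_{n+1}(\R)$.
\end{theorem}

\begin{remark}
For a single fixed $\Psi$, the Lebesgue case of Theorem~\ref{t3} follows from \cite{HK} by Fubini's theorem. The point is that one set of $\gamma$ serves all $\Psi$. Taking $m=d=1$ we obtain, for every $n\ge3$, non-degenerate curves on which the divergence theorem for one linear form needs no monotonicity.
\end{remark}

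We expect the following statement, which we do not prove in full. In particular, the problem of \cite{Ber05} for polynomials at one point is not settled here.

\medskip

\noindent\textbf{Conjecture:} For $n\ge2$ every non-degenerate system has Property~D.

\begin{remark}
Both theorems rest on a second moment estimate, which we approach by trigonometric sums in the tradition of \cite{Spr79}. For Theorem~\ref{t2} we show that non-parallel frequencies are almost orthogonal, in the spirit of the Hal\'asz--Montgomery method \cite{Mon}. Two frequencies interact only where a certain $m\times2(n+1-m)$ matrix nearly has a kernel. This is a real restriction only if $m\ge2(n+1-m)$, which explains the ratio $2/3$. The interacting pairs are counted by combining Hopf's lemma on bilinear maps \cite{Hopf} with a volume argument of the kind used by Yomdin \cite{YC}.
\end{remark}

\section{Reduction to a second moment estimate}

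Throughout, $n\ge2$,
$$
q=n+1-m,\qquad r=n-m,\qquad e(t)=e^{2\pi it}.
$$
We write $\|\cdot\|$ for the distance to the nearest integer vector, and $s_1(T)\ge s_2(T)\ge\dots$ for the singular values of a matrix $T$, continued by zeros.

\subsection{Preliminaries}

Write $\vv x_j=(x_j,\vv z_j)$ with $x_j\in\R$, and put $x=(x_1,\dots,x_m)$, $\vv z=(\vv z_1,\dots,\vv z_m)$ and $\vv f_j'=\partial\vv f_j/\partial x_j$. Call a point of $U$ \emph{general} if the following holds there. For every $J\subset\{1,\dots,m\}$ and every linearly independent set $E\subset\{0,\pm1\}^{n+1}$ with $|J|+|E|\le q$, the vectors $\vv f_1,\dots,\vv f_m$, the $\vv f'_j$ with $j\in J$, and the elements of $E$ are linearly independent.

\begin{lemma}\label{general}
After a rotation of each $U_j$, almost every point of $U$ is general.
\end{lemma}

\begin{proof}
By non-degeneracy, $\vv f_j$ does not vanish identically modulo any proper subspace. Modulo a subspace of codimension at least $2$, the vector $\vv f_j$ and one of its directional derivatives are independent somewhere, since otherwise the image of $\vv f_j$ in the quotient would lie on a line. So for given $J,E$ we may start from $E$ and choose points and directions of differentiation successively to achieve independence. The corresponding Gram determinant is thus a non-zero analytic function of the points and directions. Choose directions for which the product of these finitely many determinants does not vanish identically on $U$.
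\end{proof}

Fix a general point and freeze $\vv z$. The kernel of $Y$ at this point contains a vector $\vv a^0$ whose coordinates have distinct moduli and which satisfies $\vv f_j'\vv a^0\ne0$ for all $j$. Permute the coordinates and scale $\vv a^0$ so that its last coordinate equals $1$ and is the largest in modulus. We split columns as $\vv a=(\vv p,\vv u)\in\R^m\times\R^q$; thus $\vv a^0=(\vv p^0,\vv u^0)$. Near our point
$$
Y(x)=A(x)\,\big(I_m\ \ B(x)\big)
$$
with $A$ invertible. Let $V(x)$ be the $m\times q$ matrix with rows $V_j=\vv f_j'\binom{-B}{I_q}$. At the general point all square minors of $V$ and all the numbers $V_j\vv u^0$ are non-zero. Multiplying $Y(x')-Y(x)$ by $\binom{-B(x)}{I_q}$ gives
\begin{equation}\label{diff}
B(x')-B(x)=A(x')^{-1}\diag(x'-x)\,\tilde V,\qquad \tilde V=V(x)+O(|x'-x|).
\end{equation}

Let $\cK(\eta)=\{\vv u\in\R^q:u_q>0,\ |\vv u/u_q-\vv u^0|<\eta\}$. Choose a small $\eta>0$, a product $\cV$ of small closed balls about the rows of $V$, and a small open cube $\Omega$ about our point, so that:
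\begin{itemize}
\item the minors of $\tilde V$ and the numbers $\tilde V_j\vv u/u_q$ are bounded away from zero for all $\tilde V\in\cV$ and $\vv u\in\cK(2\eta)$;
\item on a neighbourhood of the closure of $3\Omega$, the matrix $A$ is invertible, the matrices $V$ and $\tilde V$ of \eqref{diff} lie in $\cV$, and $|B\vv u|<|\vv u|=u_q$ for $\vv u\in\cK(2\eta)$.
\end{itemize}
We call these data a \emph{chart} and put $\cK=\cK(\eta)$. They can be chosen to serve also for all nearby $\vv z$, and for $Y\gamma$ with $\gamma$ near the identity. Implied constants may depend on the chart. By \eqref{diff},
\begin{equation}\label{lip}
|B(x')\vv u-B(x)\vv u|\asymp u_q|x'-x|\qquad(\vv u\in\cK).
\end{equation}
So for a primitive $\vv a=(\vv p,\vv u)\in\Z^{n+1}$ with $\vv u\in\cK$, the equation $Y(x)\vv a=0$ has at most one solution in $\Omega$. If it exists, we call it the \emph{root} $x_{\vv a}$, and then $|\vv a|=u_q$.

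\subsection{Blocks}

Fix a small $\kappa>0$. Let $H=2^{(1+\kappa)^t}$ and $K=H^{i\kappa}$, where $t,i\in\N$ and
\begin{equation}\label{HK}
H^r\le K^m\le H^{q+(n+3)\kappa}.
\end{equation}
A \emph{block} with parameters $H,K$ is a set $\cS$ of integers in $[H,H^{1+\kappa})$ together with a function $\psi:\cS\to\{2^{-1},2^{-2},\dots\}$ such that
$$
K^{-1}\le\psi(h)<H^\kappa K^{-1},\qquad \sigma:=\sum_{h\in\cS}\ve_h\le1,\quad\text{where }\ve_h=h^r\psi(h)^m .
$$
Let $Z_h(x)$ be the number of primitive $(\vv p,\vv u)$ with $\vv u\in\cK$, $u_q=h$ and $|\vv p+B(x)\vv u|<\psi(h)$. Put $Z=\sum_{h\in\cS}Z_h$.

\begin{definition}
A chart is \emph{good} if there are $\kappa,c>0$ such that, uniformly over all blocks,
\begin{equation}\label{good}
\int_\Omega Z^2\,dx\ll\sigma+H^{-c}.
\end{equation}
\end{definition}

\begin{proposition}\label{full}
In a good chart, if $\rho:\N\to[0,+\infty)$ and $\sum h^n\rho(h)^m=\infty$, then almost every $x\in\Omega$ satisfies $|x-x_{\vv a}|<\rho(|\vv a|)$ for infinitely many $\vv a$.
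\end{proposition}

\begin{proof}
Ignore those $h$ with $\rho(h)=0$. Let $\psi(h)$ be the largest power of $2$ not exceeding $c_0\min\{h\rho(h),h^{-r/m}\}$, with $c_0$ a small constant. Then $\ve_h\le\frac12$ and $\sum\ve_h=\infty$. By \eqref{lip}, it suffices to show that almost everywhere $Z_h>0$ for infinitely many $h$.

We discard heights while keeping $\sum\ve_h$ divergent. First discard those with $\ve_h<h^{-1-\kappa}$. Each remaining $h$ determines $t$ and $i$ satisfying \eqref{HK}, and $i$ is bounded. Keep one value of $i$ and one residue class of $t$ to a large modulus, so that $h'\ge h/\psi(h)$ whenever $h'$ belongs to a larger $t$ than $h$. For each $t$ whose sum $\sigma_t$ exceeds $1$, keep a subset with sum in $[\frac12,1]$. Finally discard those $t$ with $\sigma_t<H^{-c}$. We are left with blocks whose counting functions $Z^{(t)}$ satisfy $\int_\Omega (Z^{(t)})^2\ll\sigma_t$, and $\sum\sigma_t=\infty$.

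Fix a cube $\cC\subset\Omega$. Below, $h$ is large in terms of $\cC$, but the constants do not depend on $\cC$. The points $(-B(x)\vv v,\vv v)$ with $x\in\frac12\cC$, $\vv v\in\cK$ and $v_q=1$ fill an $n$-dimensional region of volume $\asymp\lambda_m(\cC)$ with piecewise smooth boundary. Since $\prod_{p\mid h}(1-p^{-n})\ge6/\pi^2$, M\"obius inversion shows that its dilate by $h$ contains $\gg h^n\lambda_m(\cC)$ primitive integer points. Hence, by \eqref{lip},
\begin{equation}\label{first}
\int_\cC Z_h\gg\ve_h\lambda_m(\cC).
\end{equation}
Also by \eqref{lip}, in any cube $\cC'$ of side at least $1/h$, the set where $\|B\vv u\|<\psi(h)$ is covered by $\ll h^m\lambda_m(\cC')$ cubes of side $\psi(h)/h$. Apply this to $h$ and $\cC$, and then to $h'$ and each covering cube. This gives $\int_\cC Z_hZ_{h'}\ll\ve_h\ve_{h'}\lambda_m(\cC)$ for $h,h'$ in different blocks. So, with $\Sigma=\sum_{t_1\le t\le t_2}\sigma_t$ and $t_1$ large, the Cauchy--Schwarz inequality yields
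$$
\lambda_m\Big(\cC\cap\bigcup_{t\ge t_1}\{Z^{(t)}>0\}\Big)\gg\frac{\Sigma^2\lambda_m(\cC)^2}{\Sigma^2\lambda_m(\cC)+\Sigma}.
$$
Let $t_2\to\infty$ and then $t_1\to\infty$. The limsup set occupies a fixed proportion of every cube, and Lebesgue's density theorem completes the proof.
\end{proof}

\begin{lemma}\label{reduce}
Suppose that almost every point of $U$ has a neighbourhood $\Omega\times\cZ$ such that $\Omega$ is a good chart for almost every $\vv z\in\cZ$. Then $Y$ has Property~D.
\end{lemma}

\begin{proof}
Fix such a $\vv z$, suppose that the sum in \eqref{div} diverges, and put $\rho(h)=c_0\min\{\Psi(h),1\}/h$. For small $c_0$, the inequality $|x-x_{\vv a}|<\rho(|\vv a|)$ implies $|Y(x)\vv a|<\Psi(|\vv a|)$. Since $\rho^{-m}\tilde g(\rho)$ is non-increasing, $\sum h^n\tilde g(\rho(h))=\infty$.

The Mass Transference Principle \cite{MTP} says that if $\rho_i\to0$ and the limsup of a sequence of balls of radii $\tilde g(\rho_i)^{1/m}$ has full Lebesgue measure in $\Omega$, then the limsup of the concentric balls of radii $\rho_i$ meets $\Omega$ in a set of measure $\cH^{\tilde g}(\Omega)$. By Proposition~\ref{full}, the slice of $\cL(Y,\Psi)$ in $\Omega\times\{\vv z\}$ therefore has measure $\cH^{\tilde g}(\Omega)$.

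If $\rho^{-m}\tilde g(\rho)$ is bounded, then $\cH^{\tilde g}$ and $\cH^g$ are multiples of Lebesgue measure, and we use Fubini's theorem. Otherwise $\cH^{\tilde g}(\Omega)=\infty$. This suffices if $d=m$. If $d>m$ we use \cite[Lemma~4]{Slicing}: a Borel set has infinite $\cH^g$-measure if a positive measure family of its parallel $m$-dimensional slices have infinite $\cH^{\tilde g}$-measure.
\end{proof}

\subsection{The case $m=n$}

Expand $Z^2$ as a sum over pairs $(\vv p,\vv u)$, $(\vv p',\vv u')$. The following is Gallagher's overlap argument \cite{Gal}.

\begin{lemma}\label{gal}
In any chart, the pairs with $\vv u$ parallel to $\vv u'$ contribute $O(\sigma)$ to $\int_\Omega Z^2$.
\end{lemma}

\begin{proof}
By \eqref{lip}, for an integer vector $\vv u_0\in\cK$ the point $\vv y=B(x)\vv u_0$ has uniformly bounded density on $\R^m/\Z^m$. So the terms with $\vv u=\vv u'$ contribute $O(\sigma)$. Otherwise write $\vv u=a\vv u_0$ and $\vv u'=a'\vv u_0$ with $a\ne a'$ coprime, and let $\psi,\psi'$ be the corresponding values of $\psi$. By primitivity, $a'\vv p-a\vv p'$ is a non-zero integer vector. Its norm is less than $a'\psi+a\psi'$, and it determines $(\vv p/a,\vv p'/a')$ up to a common integer translation. Hence $\vv y$ lies in a set of measure
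$$
\ll(a'\psi+a\psi')^m\min\{\psi/a,\psi'/a'\}^m\ll(\psi\psi')^m .
$$
Summing over $\vv u,\vv u'$ gives $O(\sigma^2)$.
\end{proof}

If $m=n$ then $q=1$ and all $\vv u$ are parallel. Every chart is then good, which proves Theorems~\ref{t2} and~\ref{t3} in this case.

From now on $r\ge1$, so $K\ge H^{1/m}$, and $H$ is large. We write $X\lap X'$ if $|X|\ll H^{C\kappa}X'$ with $C$ depending only on $n$. This absorbs logarithms and divisor functions. A quantity is \emph{small} if it is $\lap H^{-c}$ with $c>0$ depending only on $n$. We take $\kappa$ so small that the finitely many small quantities below are bounded by a negative power of $H$. We also fix a Schwartz function $\phi\ge\vv 1_{[-1,1]^m}$ with $\hat\phi$ supported in $[-1,1]^m$. By Poisson summation,
\begin{equation}\label{maj}
\vv 1_{\{\|\vv y\|<\psi\}}\le\sum_{\vv k\in\Z^m}\psi^m\hat\phi(\psi\vv k)\,e(\vv k\vv y).
\end{equation}
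The \emph{frequencies} $\vv k$ are rows, and in a block only those with $|\vv k|\le K$ occur.

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}

In this section $q\ge2$ and $3m\ge2n+4$, that is, $m\ge2q+2$. We prove that every chart is good. Since $m/q-2\ge2/q>4/(m-1)$, we can fix $\beta$ with $1<(m-1)\beta<2$ and $2+4\beta<m/q$. Put
$$
\delta_0=K^{-1/(m-1)},\qquad\delta=K^{-\beta},\qquad\Delta=\delta/K .
$$
By \eqref{HK} and $m\ge6$,
\begin{equation}\label{small}
\frac{K^2}{H\delta^4},\qquad\frac{\delta}{\delta_0},\qquad\frac1{K\delta^2},\qquad\frac1{K^2\delta^{m-1}}\qquad\text{are small.}
\end{equation}
For a frequency $\vv k$ define
$$
\bm\mu=\vv kA(x)^{-1},\qquad L_j=1+|\mu_j| .
$$
The same quantities for $\vv k'$ are denoted by $\bm\mu'$ and $L_j'$. Multiplying $Y$ by a constant does not change $B$, so we may assume that $|\bm\mu|\ge|\vv k|$. Only the $j$th row of $A$ depends on $x_j$, so $\partial_j\bm\mu$ is $\mu_j$ times a fixed analytic vector function. Together with \eqref{diff} this gives
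\begin{equation}\label{der}
\partial_j(\vv kB)=\mu_jV_j,\qquad |\partial_j^l\bm\mu|\ll_l|\mu_j|\quad(l\ge1).
\end{equation}

\subsection{Auxiliary statements}

\begin{lemma}\label{coord}
Let $\cQ\subset3\Omega$ be a cube on which $\bm\mu$ varies by at most $\frac12$. Let $I$ be a set of at most $q$ indices such that $|\mu_j|\ge\frac12$ on $\cQ$ for $j\in I$. With the other variables fixed, any $|I|$ coordinates of $\vv kB$ form an injective function of $(x_j)_{j\in I}$, whose Jacobian has modulus $\asymp\prod_{j\in I}L_j$. If $|I|=q$ and $L_a\ll L_b$ for all $a\notin I$, $b\in I$, then on each fibre of $\vv kB$ in $\cQ$ the point $x$ is an $O(1)$-Lipschitz function of $(x_a)_{a\notin I}$.
\end{lemma}

\begin{proof}
Integrate \eqref{der} from $x$ to $x'$. For $j\in I$ the sign of $\mu_j$ is constant, so
$$
\vv kB(x')-\vv kB(x)=\sum_{j\in I}(x_j'-x_j)\tilde\mu_j\tilde V_j+O\Big(\sum_{a\notin I}L_a|x'_a-x_a|\Big)
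$$
with $|\tilde\mu_j|\asymp L_j$ and $\tilde V\in\cV$. The claims follow since the minors of $\tilde V$ are bounded away from zero.
\end{proof}

Let $I\subset J\subset\{1,\dots,m\}$ with $|I|=q$ and $|J|=N$, and let $V\in\cV$. For $a\in J\setminus I$ write $V_a=\sum_{b\in I}\pi_{ab}V_b$. By Cramer's rule, $|\pi_{ab}|\asymp1$. For $\vv c\in\R^J$ let $T_{\vv c}$ be the $(N-q)\times q$ matrix with rows
\begin{equation}\label{T}
\sum_{b\in I}\pi_{ab}(c_a-c_b)V_b\qquad(a\in J\setminus I).
\end{equation}
Thus $T_{\vv c}=\Pi\diag(\vv c)V_J$, where $V_J$ consists of the rows indexed by $J$, and $(\Pi\vv y)_a=y_a-\sum_b\pi_{ab}y_b$. Note that $\Pi V_J=0$, and that $|T_{\vv c}|$ is comparable to the distance from $\vv c$ to the line spanned by $\vv1=(1,\dots,1)$ when $N>q$.

\begin{lemma}\label{vol}
Let $N>q$, $p=\min\{q,N-q\}$ and $t_1\ge\dots\ge t_p>0$. The set $\Sigma$ of $\vv c\in\vv1^\perp$ such that $s_i(T_{\vv c})\le t_i$ for $1\le i\le p$ satisfies
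$$
\lambda_{N-1}(\Sigma)\ll t_1^2\cdots t_{p-1}^2\,t_p^{N-2p+1}.
$$
\end{lemma}

\begin{proof}
Let $0\le i<p$, and let $E\subset\R^q$ and $E'\subset\R^{N-q}$ be spaces of columns and of rows respectively, each of codimension $i$. We claim that the linear forms
\begin{equation}\label{forms}
\vv c\mapsto\vv wT_{\vv c}\vv v=\sum_{j\in J}c_j\,(\vv w\Pi)_j\,(V_j\vv v)\qquad(\vv v\in E,\ \vv w\in E')
\end{equation}
span a space of dimension at least $N-1-2i$. To see this, complexify. Any $q$ rows of $V$ are independent. So for $\vv v,\vv w\ne0$, the vector $V_J\vv v$ has at most $q-1$ zero coordinates, while the relation $\vv w\Pi$ between the rows has at least $q+1$ non-zero coordinates. Hence the form \eqref{forms} is non-zero. Hopf's lemma states that the values of a complex bilinear map without zero divisors span at least $\dim E+\dim E'-1$ dimensions. (Otherwise the projectivised kernel in $E\otimes E'$ would meet the Segre variety.) This proves the claim. By compactness in $(V,E,E')$ it holds in the following uniform sense: the vectors $\vv c\in\vv1^\perp$ on which \eqref{forms} is $O(t)$ for all unit $\vv v,\vv w$ lie within $O(t)$ of a subspace of dimension $2i$.

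By the singular value decomposition, for $\vv c\in\Sigma$ we can write $T_{\vv c}=\sum_{l\le p}t_l\vv a_l\vv b_l$ with columns $\vv a_l$ and rows $\vv b_l$ of norm at most $1$. Choose one such representation semialgebraically in $\vv c$, $V$ and the $t_l$. As $\vv c$ runs over $\Sigma$, the points $(\vv a_l,\vv b_l)_{l\le p}$ form a bounded semialgebraic set $\Gamma$ of bounded complexity and of dimension at most $N-1$. By the Cauchy--Crofton formula, its $(N-1)$-dimensional measure is $O(1)$; see \cite{YC}. Since $\vv c\mapsto T_{\vv c}$ is linear and injective on $\vv1^\perp$, the set $\Sigma$ is the image of $\Gamma$ under a polynomial map.

At a smooth point of $\Gamma$, the image $\dot{\vv c}$ of a unit tangent vector satisfies
$$
T_{\dot{\vv c}}=\sum_l t_l(\dot{\vv a}_l\vv b_l+\vv a_l\dot{\vv b}_l).
$$
Take $E$ annihilated by $\vv b_1,\dots,\vv b_i$ and $E'$ annihilating $\vv a_1,\dots,\vv a_i$. Then $\vv wT_{\dot{\vv c}}\vv v=O(t_{i+1})$ for unit $\vv v\in E$, $\vv w\in E'$. By the claim, the $(2i+1)$th singular value of the differential is $O(t_{i+1})$. This holds for $0\le i<p$, so the Jacobian is $O(t_1^2\cdots t_{p-1}^2t_p^{N-2p+1})$. The area formula finishes the proof.
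\end{proof}

For $0<|\vv k|\le K$ define
$$
\nu(\vv k)=\#\{\vv l\in\Z^m:\ |\vv l-\tau\vv k|\le\delta_0\text{ for some }\tau\in[-1,1]\}.
$$
Trivially $\nu(\vv k)\ll K$. On average it is much smaller.

\begin{lemma}\label{tube}
Fix $x\in3\Omega$, numbers $1\le X_1,\dots,X_m\ll K$, and a set $R$ of at most $m-3$ indices. Put $X=\min_{j\notin R}X_j$. The sum of $\nu(\vv k)$ over the frequencies with $|\mu_j|\le X_j$ for all $j$ is
$$
\ll\delta_0^{-|R|}(K/X)^2X_1\cdots X_m .
$$
\end{lemma}

\begin{proof}
Order the rows of $A$ so that $X_1\ge\dots\ge X_m$. By repeated Laplace expansion, we can order its columns so that all leading principal minors are $\gg1$ in modulus. Suppose two of our frequencies agree in their first $i-1$ coordinates. Their difference has $|\mu_j|\le2X_i$ for $j\ge i$, and hence $|\mu_j|\ll X_i$ for all $j$. Thus, given $k_1,\dots,k_{i-1}$, the coordinate $k_i$ lies in an interval of length $O(X_i)$.

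Let $M(\tau)=\#\{k\in\Z:|k|\le X,\ \|\tau k\|\le4\delta_0\}$ and $l=m-|R|\ge3$. An interval of length $X$ contains at most $M(\tau)$ integers with $\|\tau k\|\le2\delta_0$. So the number of our frequencies with $\|\tau\vv k\|\le2\delta_0$ is $\ll(M(\tau)/X)^lX_1\cdots X_m$. Also
$$
\nu(\vv k)\ll\frac K{\delta_0}\,\lambda_1\{\tau\in[0,1]:\|\tau\vv k\|\le2\delta_0\}.
$$
Now $M(\tau)$ counts the integer points in a symmetric parallelogram of area $16X\delta_0$. If they are not collinear, then $M(\tau)\ll X\delta_0$. Otherwise either $M(\tau)=1$, or $M(\tau)\ll\min\{X/b,\delta_0/|\tau b-a|\}$ for some integers $0\le a\le b$ with $b\ge1$. Hence
$$
\int_0^1\Big(\frac{M(\tau)}X\Big)^ld\tau\ll\delta_0^l+X^{-l}+\frac{\delta_0}X\sum_{b\ge1}b^{1-l}.
$$
Multiplying by $K/\delta_0=\delta_0^{-m}\le K^2$ gives $O(\delta_0^{-|R|}+K^2/X^2+K/X)$, as required.
\end{proof}

\subsection{Resonant frequencies}

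Let $w\ge0$ be a smooth function on $\{\vv v\in\R^q:v_q=1\}$ that is at least $1$ on $\cK$ and is compactly supported in $\cK(2\eta)$. By \eqref{maj}, $Z\le\sum_{\vv k}F_{\vv k}$, where
$$
F_{\vv k}(x)=G_{\vv k}(\vv kB(x)),\qquad
G_{\vv k}(\vv y)=\sum_{h\in\cS}\psi(h)^m\hat\phi(\psi(h)\vv k)\sum_{\vv u\in\Z^q,\ u_q=h}w(\vv u/h)\,e(\vv y\vv u).
$$
We have $|G_{\vv k}|\ll\sigma\le1$ and, by Parseval's identity on $\R^q/\Z^q$,
\begin{equation}\label{pars}
\|G_{\vv k}\|_2^2\ll\sum_{h\in\cS:\ \psi(h)|\vv k|\le1}\ve_h\psi(h)^m\lap K^{-m}.
\end{equation}
Call $\vv k$ \emph{active} at $x$ if each of the first $r$ coordinates of $\vv kB(x)$ is within $H^{\kappa-1}$ of an integer. By Poisson summation in $u_1,\dots,u_r$, where $\vv k$ is not active $F_{\vv k}$ is smaller than any power of $H$ and can be ignored.

Say that $\vv k$ and $\vv k'$ \emph{resonate} at $x$ if there are $\vv u,\vv u'\in\cK(2\eta)$ with $u_q,u_q'\in[H,H^{1+\kappa}]$ such that
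\begin{equation}\label{res}
|\mu_jV_j\vv u-\mu'_jV_j\vv u'|\le\Delta H^{1+2\kappa}(L_j+L'_j)\qquad(1\le j\le m).
\end{equation}
Since $\Delta$ is small and $|V_j\vv u|\asymp u_q$, resonance implies that
\begin{equation}\label{comp}
L'_j\lap L_j\qquad(1\le j\le m).
\end{equation}

\begin{lemma}\label{phase}
With the sum taken over the pairs of non-zero frequencies that resonate at $x$,
\begin{equation}\label{main}
\int_\Omega Z^2\ll\sigma^2+H^{-1}+\int_{2\Omega}\ \sum|F_{\vv k}(x)F_{\vv k'}(x)|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ge\vv1_\Omega$ be smooth and supported in $2\Omega$. Then $\int_\Omega Z^2\ll\sigma^2+\int\chi|\sum_{\vv k\ne0}F_{\vv k}|^2$. Fix $\vv k,\vv k'$. Take a smooth partition of unity on $\R^{3m}$ at scale $\Delta$ and pull it back by $x\mapsto(x,\bm\mu,\bm\mu')$. This splits $\chi$ into $H^{O(1)}$ non-negative pieces. By \eqref{der}, the $l$th derivative of a piece in $x_j$ is $O_l(((L_j+L_j')/\Delta)^l)$.

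Suppose the support of a piece contains a point where $\vv k,\vv k'$ do not resonate. Each term of $F_{\vv k}\overline{F_{\vv k'}}$ has a phase $\Phi=\vv kB\vv u-\vv k'B\vv u'$, and $|\partial_j\Phi|$ is the left hand side of \eqref{res}. On the support, $\partial_j\Phi$ varies by $O(\Delta H^{1+\kappa}(L_j+L_j'))$. So for some $j$ we have $|\partial_j\Phi|\gg\Delta H^{1+2\kappa}(L_j+L_j')$ throughout the support. By \eqref{der}, the higher derivatives of $\Phi$ in $x_j$ are $O(H^{1+\kappa}(L_j+L'_j))$. Each integration by parts in $x_j$ therefore gains a factor $1/(H\Delta^2)$, which is small by \eqref{small}. All such pieces together contribute $O(H^{-1})$. On the other pieces take absolute values.
\end{proof}

Call $\vv k\ne0$ \emph{broad} at $x$ if $|\mu_j|\ge1$ for at least $q$ indices $j$, and \emph{narrow} otherwise. We split the sum in \eqref{main} into three parts. Fix a small $c_1>0$ such that $\bm\mu$ and $\vv kB$ vary by at most $\frac12$ on any cube of side $c_1/|\vv k|$. Cover $2\Omega$ by $O(K^m)$ cubes $\cQ$ of side $c_1/K$.

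\subsection{The case of a narrow frequency}

By symmetry we may assume that $\vv k$ is narrow. Fix $\cQ$ and the set $J=\{j:|\mu_j|\ge1\}$, which has $N$ elements with $1\le N\le r$. There are $O(K^N)$ frequencies having this set $J$ somewhere in $\cQ$. By Lemma~\ref{coord}, each is active on a subset of $\cQ$ of measure
$$
\lap K^{N-m}H^{-N}\prod_{j\in J}L_j^{-1}.
$$
By \eqref{comp}, at each point it resonates with $\lap\prod_{j\in J}L_j$ frequencies. Since $|F_{\vv k}F_{\vv k'}|\ll1$, the total over all cubes is $\lap(K^2/H)^N$, which is small.

\subsection{The case of parallel frequencies}

Next consider pairs of broad parallel frequencies. Here no power of $H^\kappa$ may be lost. By the Cauchy--Schwarz inequality on each rational line, these pairs contribute
$$
\ll\sum_{\vv k\ne0}\gcd(\vv k)^2\int_{\{x\in2\Omega:\ \vv k\text{ broad}\}}|F_{\vv k}|^2\,dx .
$$
Cover the domain of integration by cubes of side $c_1/|\vv k|$. On each, apply Lemma~\ref{coord} with $I$ indexing the $q$ largest $|\mu_j|$ at a point where $\vv k$ is broad. The integral is then
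$$
\ll\|G_{\vv k}\|_2^2\int_{3\Omega}|\vv k|^q(L_1\cdots L_m)^{-q/m}dx .
$$
For fixed $x$ we have $\sum_{0<|\vv k|\le X}(L_1\cdots L_m)^{-q/m}\ll X^{m-q}$, by comparison with an integral in $\bm\mu$. Dividing $\vv k$ by $\gcd(\vv k)$ does not increase any $L_j$. Since $m-q\ge4$, it follows that
$$
\sum_{0<|\vv k|\le X}\gcd(\vv k)^2|\vv k|^q(L_1\cdots L_m)^{-q/m}\ll X^q\sum_{l\ge1}l^2(X/l)^{m-q}\ll X^m .
$$
Insert the first bound of \eqref{pars} and take $X=1/\psi(h)$. The contribution is $O(\sigma)$.

\subsection{The remaining case}

Let $\cR_{\vv k}(x)$ be the number of $\vv k'$ that are not parallel to $\vv k$, are active at $x$, and resonate with $\vv k$ at $x$. By $2|F_{\vv k}F_{\vv k'}|\le|F_{\vv k}|^2+|F_{\vv k'}|^2$ and symmetry, it remains to show that
\begin{equation}\label{rem}
\sum_\cQ\sum_{\vv k}\int_\cQ|F_{\vv k}|^2\cR_{\vv k}\,dx
\end{equation}
is small, where $\vv k$ runs over the frequencies that are broad somewhere in $\cQ$.

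Fix $\cQ$ and $\vv k$, and evaluate the $L_j$ at the centre of $\cQ$. Let $J=\{j:\max_\cQ|\mu_j|\ge1\}$ and $N=|J|\ge q$. Then $|\mu_j|\asymp L_j$ on $\cQ$ for $j\in J$. Let $I\subset J$ index the $q$ largest of these $L_j$. By Lemma~\ref{coord}, $\vv y=\vv kB(x)$ and $x''=(x_j)_{j\notin I}$ are coordinates on $\cQ$. A \emph{patch} is a subset of $\cQ$ on which $\vv y$ is fixed and $x''$ ranges over a cube of side $\Delta$. By the same lemma it has diameter $O(\Delta)$. Let $\overline\cR_{\vv k}$ be the supremum over patches of $\Delta^{q-m}\int\cR_{\vv k}\,dx''$. Changing variables and using \eqref{pars}, we see that \eqref{rem} is
\begin{equation}\label{rem2}
\lap\max_\cQ\ K^{q-m}\sum_{\vv k}\overline\cR_{\vv k}\prod_{j\in I}L_j^{-1}.
\end{equation}

\noindent\emph{Step 1: types.} Suppose $\vv k'$ is counted by $\cR_{\vv k}(x)$, and put $c_j=\mu'_j/\mu_j$ for $j\in J$. By \eqref{comp} and \eqref{res},
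$$
|\vv c|\lap1,\qquad |T_{\vv c}\vv u'|=|\Pi(\diag(\vv c)V_J\vv u'-V_J\vv u)|\lap\Delta H .
$$
Let $T^0$ consist of the first $r$ columns of $T_{\vv c}$. Since $u'_q=|\vv u'|\ge H$, the last column of $T_{\vv c}$ is a bounded combination of the others, up to an error $\lap\Delta$. Hence
\begin{equation}\label{sing}
s_i(T_{\vv c})\lap s_i(T^0)+\Delta\qquad(i\ge1).
\end{equation}
Let $l\le\min\{r,N-q\}$ be the number of singular values of $T^0$ exceeding $\Delta$. Round them up to powers of two, $t_1\ge\dots\ge t_l$; these are $\lap1$. Some $l\times l$ minor of $T^0$ has modulus $\gg t_1\cdots t_l$. Let $R\subset J\setminus I$ be its set of rows. The numbers $l,t_1,\dots,t_l$ and the position of this minor form the \emph{type} of $\vv k'$ at $x$. There are $\lap1$ types. Fix one type and one patch.

\medskip

\noindent\emph{Step 2: the measure for one $\vv k'$.} Differentiating $\vv kB(x)=\vv y$ shows that on the patch $\mu_b\,\partial x_b/\partial x_a=-\mu_a\pi_{ab}$ for $a\in J\setminus I$ and $b\in I$. So the derivative of $\vv k'B$ in $x_a$ along the patch is $\mu_a$ times the row \eqref{T}. Consider the $l$ coordinates of $\vv k'B$ given by the columns of our minor, as functions of $(x_a)_{a\in R}$. Where $\vv k'$ has the given type, their Jacobian is $\gg t_1\cdots t_l\prod_{a\in R}L_a$ in modulus. Each of them is then confined to a set of length $\lap1/H$, because $\vv k'$ is active.

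On this set the map has bounded multiplicity. Indeed, by Gabrielov's theorem \cite{Gab}, an analytic system of equations on a compact cube, depending analytically on parameters in a compact cube, has a uniformly bounded number of isolated solutions. Our equations prescribe $\vv kB(x)$, $l$ coordinates of $\vv k'B(x)$, and the $x_j$ with $j\notin I\cup R$. They take this form once the first two groups are divided by $K$. So the set of $x''$ at which $\vv k'$ is counted with the given type has measure
\begin{equation}\label{one}
\lap\Delta^{m-q}\prod_{i\le l}(H\Delta t_i)^{-1}\prod_{a\in R}L_a^{-1}.
\end{equation}

\noindent\emph{Step 3: the number of $\vv k'$.} On the patch $V$ varies by $O(\Delta)$, while $\bm\mu$ and $\bm\mu'$ vary by $O(\delta)$. Freeze them at one point of the patch; \eqref{sing} remains valid. Put $t_i=\Delta$ for $i>l$. Lemma~\ref{vol}, with all $t_i$ multiplied by $H^{O(\kappa)}$, bounds the volume of the $\Delta$-neighbourhood of the set of possible $\vv c$ modulo $\R\vv1$. Hence this set is covered by
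$$
\lap W\prod_{i\le l}(t_i/\Delta)^2\quad\text{balls of radius $\Delta$, where}\quad W=\Delta^{-\max\{0,\,2q-1-N\}}.
$$
Indeed, if $N\ge2q$ then $p=q>l$ and $t_p=\Delta$. If $q<N<2q$ then $N-2p+1=2+(2q-1-N)$. If $N=q$ the bound is trivial.

For the ball with centre $\vv c^0$ there is $|\tau|\lap1$ such that
$$
|\mu_j'-\tau\mu_j-c_j^0\mu_j|\lap\delta\quad(j\in J),\qquad|\mu'_j-\tau\mu_j|\lap1\quad(j\notin J).
$$
So $\vv k'-\tau\vv k$ lies in one of $\lap\delta^{N-m}$ cubes of side $\delta$. Taking differences shows that each cube and each unit interval of $\tau$ account for at most $\nu(\vv k)$ frequencies $\vv k'$. Combining this with \eqref{one}, the given type contributes to $\overline\cR_{\vv k}$ an amount
\begin{equation}\label{type}
\lap\nu(\vv k)\,W\delta^{N-m}(H\Delta^3)^{-l}\prod_{a\in R}L_a^{-1}.
\end{equation}

When $N=m$ and $l=0$ we can gain a further factor $\delta/\delta_0$. In this case $|T_{\vv c}|\lap\Delta$, so $\vv k'$ is within Euclidean distance $\delta'=H^{O(\kappa)}\delta$ of $\tau\vv k$ for some $|\tau|\lap1$. Let $E$ be the set of classes in $\Z^m/\Z\vv k$ within $\delta'$ of the line $\R\vv k$. There are $\lap|E|$ possible $\vv k'$. If there is one at all, then it is not on the line, so it has a multiple $\vv l$ whose distance from the line is in $(\delta'/2,\delta']$. The translates of $E$ by multiples of $5\vv l$ are disjoint, and $\gg\delta_0/\delta'$ of them lie within $\delta_0$ of the line. Thus $|E|\ll\nu(\vv k)\delta'/\delta_0$, as claimed.

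\medskip

\noindent\emph{Step 4: summation over $\vv k$.} Insert \eqref{type} into \eqref{rem2}. At a cost $\lap1$, fix $J$, $I$, the type, and the dyadic size of $L_j$ for each $j\in I\cup R$. Put $L=\min_{j\in I}L_j$. The other $N-q-l$ indices in $J$ have $L_j\le L$, and those outside $J$ have $L_j\le2$.

\smallskip

\noindent$\bullet$ Let $N\le m-2$. There are $\ll K^{N-q-l}\prod_{j\in I\cup R}L_j$ frequencies $\vv k$, and $\nu(\vv k)\ll K$. Since $HK\Delta^3\ge1$ by \eqref{small}, the contribution is $\lap K(K\delta)^{N-m}W$. For $N\ge2q-1$ this is at most $1/(K\delta^2)$. For $q\le N<2q-1$ it equals
$$
K^{2q-m}\delta^{2N-2q+1-m}\le K^{-2}\delta^{1-m}.
$$
Both quantities are small.

\smallskip

\noindent$\bullet$ Let $N\ge m-1$. Then $W=1$ and $N-q-l\ge2$. Apply Lemma~\ref{tube} to the union of $R$ and the complement of $J$, which has at most $q\le m-3$ elements. This gives
$$
\sum_{\vv k}\nu(\vv k)\ll\delta^{N-m-l}\Big(\frac KL\Big)^2L^{N-q-l}\prod_{j\in I\cup R}L_j\ll\delta^{N-m-l}K^{N-q-l}\prod_{j\in I\cup R}L_j .
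$$
The contribution is therefore
$$
\lap\Big(\frac1{K\delta^2}\Big)^{m-N}\Big(\frac{K^2}{H\delta^4}\Big)^l .
$$
This is small unless $N=m$ and $l=0$, in which case we have the additional small factor $\delta/\delta_0$.

\medskip

Thus \eqref{rem} is small, and every chart is good. Theorem~\ref{t2} follows from Lemmas~\ref{general} and~\ref{reduce} and the convergence case of Theorem~B.\qed

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $\vv f_j=(1,x_j,\dots,x_j^n)$ in Theorem~\ref{t2}. Only primitive vectors were used in the proof. Deleting $o(h^n)$ vectors of each height $h$ preserves \eqref{first} and all the upper bounds. There are $O(h^{n-1})$ polynomials of height $h$ and degree less than $n$. A reducible polynomial of degree $n$ and height $h$ is a product $P_1P_2$, where the degrees satisfy $n_1,n_2\le n-1$ and the dyadic sizes of the heights satisfy $H_1\le H_2$ and $H_1H_2\ll h$. Given $P_1$, the requirement that a specified coefficient of the product be $\pm h$ is a non-trivial linear condition on $P_2$. So each dyadic class has $\ll H_1^{n_1+1}H_2^{n_2}\ll h^{n-1/2}$ members. Hence all these polynomials may be deleted.
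\end{proof}

\section{Proof of Theorem~\ref{t3}}

Here $n\ge3$ and $r\ge1$. Put $s=\min\{m,2\}$, so that $s\le q$ and $s+r\ge3$.

\subsection{Averaging}

By an \emph{$(h,h')$-pair} we mean linearly independent $\vv u,\vv u'\in\Z^q$ with $|\vv u|=u_q=h$ and $|\vv u'|=u'_q=h'$.

\begin{proposition}\label{random}
Fix a chart. For almost all real matrices $X_0,X_1,X_2$ of sizes $m\times q$, $m\times m$ and $q\times q$, the function $\tilde B=X_0+X_1BX_2$ satisfies, uniformly over all blocks,
$$
\sum_{h,h'\in\cS}\ \sum_{(h,h')\text{-pairs}}\lambda_m\{x\in\Omega:\|\tilde B\vv u\|<\psi(h),\ \|\tilde B\vv u'\|<\psi(h')\}\ll\sigma^2+H^{-c}.
$$
Here $\kappa,c>0$ depend only on $n$.
\end{proposition}

This implies Theorem~\ref{t3}. By Lemma~\ref{general} and analyticity, for almost every $(\vv x,\gamma)$ the point $\vv x$ is general for $Y\gamma$. Cover these $(\vv x,\gamma)$ by countably many open sets $\Omega\times\cZ\times\mathcal G$, on each of which the same chart data can be used. Fix $\vv z\in\cZ$ and $\gamma\in\mathcal G$. In the permuted coordinates, right multiplication of $Y\gamma$ by
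$$
\begin{pmatrix}X_1^{-1}&X_1^{-1}X_0\\0&X_2\end{pmatrix}
$$
replaces $B$ by $\tilde B$. These matrices form a Lie subgroup of $\GL_{n+1}(\R)$. By Proposition~\ref{random} and Lemma~\ref{gal}, on each of its left cosets almost every element of $\mathcal G$ gives a good chart. There are only countably many blocks, so \eqref{good} is a Borel condition on $(\vv z,\gamma)$. By Fubini's theorem, for almost every $\gamma\in\mathcal G$ the chart is good for almost every $\vv z$. Now apply Lemma~\ref{reduce}.

\medskip

We turn to Proposition~\ref{random}. Let $X_0$ be uniform modulo $1$, and let $X_1,X_2$ have independent standard Gaussian entries. Fix $H$ and $K$. For $h,h'\in[H,H^{1+\kappa})$ let $n_{h,h'}(M)$ be the number of representations of a $q\times m$ matrix $M$ as
\begin{equation}\label{M}
M=\vv u\vv k+\vv u'\vv k',\qquad(\vv u,\vv u')\text{ an $(h,h')$-pair},\quad|\vv k|,|\vv k'|\le K .
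\end{equation}
Apply \eqref{maj} twice to the inner sum in the proposition. The resulting phases are $\tr(M\tilde B)$. We have $M=0$ only for $\vv k=\vv k'=0$, and these terms give $O(\ve_h\ve_{h'})$. Let $E=E(h,h',\psi(h),\psi(h'))$ be the sum of the other terms. By Parseval's identity in $X_0$,
$$
\mathbb E|E|^2\lap K^{-4m}\sum_{M\ne0}n_{h,h'}(M)^2\,\omega(M),\qquad
\omega(M)=\mathbb E\Big|\int_\Omega e(\tr(MX_1B(x)X_2))\,dx\Big|^2 .
$$
Put $C=B(x')-B(x)$. The singular value decomposition and the rotation invariance of Gaussian matrices give
$$
\mathbb E\,e(\tr(MX_1CX_2))=\prod_{i,j}\big(1+4\pi^2s_i(M)^2s_j(C)^2\big)^{-1/2}\ll\prod_{j\le s}\big(1+|M||x_j'-x_j|\big)^{-1}.
$$
In the last step we kept only $i=1$, and used \eqref{diff} and the independence of the first $s$ rows of $\tilde V$. Integrating, $\omega(M)\lap|M|^{-s}$. In the next subsection we prove that
\begin{equation}\label{count}
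\frac{\cN}{K^{2m}H^{2r}}\ \text{ is small, where }\quad\cN=\sum_{h,h'}\sum_{M\ne0}\frac{n_{h,h'}(M)^2}{|M|^s}.
\end{equation}
There are $O(\log H)$ possible values of $\psi(h)$, and $O(1)$ values of $K$ for each $H$. So by Markov's inequality and the Borel--Cantelli lemma, there is $c>0$ such that almost surely
$$
\sum|E|^2\ll H^{2r-2c}K^{-2m}
$$
for all $H,K$, the sum being over all $h,h'$ and all possible values of $\psi(h),\psi(h')$. In any block $\ve_h\ge H^rK^{-m}$, and so $|\cS|\le K^mH^{-r}$. The Cauchy--Schwarz inequality now gives $\sum_{h,h'\in\cS}|E|\ll H^{-c}$ for all blocks simultaneously. This proves the proposition, subject to \eqref{count}.

\subsection{Counting representations}

Put $\varrho=\gcd(h,h')$, and for a pair put $D=|h'\vv u-h\vv u'|$. The vector $h'\vv u-h\vv u'$ is a non-zero element of $\varrho\Z^r\times\{0\}$, and it takes each value $O(\varrho^r)$ times. Hence
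\begin{equation}\label{sums}
\sum_{(h,h')\text{-pairs}}D^{-1}\lap H^{2r-2};\qquad\text{also}\qquad\sum_{h,h'}\varrho\lap H^2 .
\end{equation}

\noindent\emph{Matrices of rank two.} Here $s=2$. The $2\times2$ minors of $M$ form the tensor $(\vv u\wedge\vv u')\otimes(\vv k\wedge\vv k')$. So $|M|^2\gg D\,|\vv k\wedge\vv k'|$, and by the divisor bound $M$ determines $\vv u\wedge\vv u'$ up to $\lap1$ choices. Two pairs with the same exterior product differ by $(\alpha\vv b,\alpha'\vv b)$. Here $\vv b$ is a fixed primitive vector in their plane with $b_q=0$, and $\alpha,\alpha'$ are integers with $h'\alpha=h\alpha'$ and $|\alpha|\le2h$. The pair and $M$ determine $\vv k,\vv k'$. Thus $n_{h,h'}(M)\lap\varrho$. Summing first over one coordinate of $\vv k'$ shows that $\sum|\vv k\wedge\vv k'|^{-1}\lap K^{2m-1}$, the sum being over non-parallel frequencies. By \eqref{sums}, these matrices contribute $\lap K^{2m-1}H^{2r}$ to $\cN$, which is acceptable.

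\medskip

\noindent\emph{Matrices of rank one.} Now $(\vv k,\vv k')=(a\vv k_0,a'\vv k_0)$ with $a,a'$ coprime, and $M=\vv w\vv k_0$, where
\begin{equation}\label{w}
\vv w=a\vv u+a'\vv u'.
\end{equation}
By the divisor bound, $M$ determines $\vv k_0$ up to $\lap1$ choices. For a power of two $\Lambda\le K$, let $n^\Lambda_{h,h'}(\vv w)$ count the representations \eqref{w} with $a,a'$ coprime and $\Lambda\le\max\{|a|,|a'|\}<2\Lambda$. By the Cauchy--Schwarz inequality it suffices to bound, for each $\Lambda$,
\begin{equation}\label{rank1}
\sum_{0<|\vv k_0|\le K/\Lambda}|\vv k_0|^{-s}\ \sum_{h,h'}\sum_{\vv w}\frac{n^\Lambda_{h,h'}(\vv w)^2}{|\vv w|^s}.
\end{equation}
Given $a,a'$, each coordinate of \eqref{w} has $\lap1+H/\Lambda$ solutions $(u_i,u'_i)$.

\smallskip

\noindent$\bullet$ Let $\Lambda\le H$. The last coordinate of \eqref{w} leaves $O(\Lambda)$ choices of $(a,a')$, so $n^\Lambda_{h,h'}(\vv w)\lap\Lambda(H/\Lambda)^r$. Also $\sum_{h,h'}n^\Lambda_{h,h'}(\vv w)\lap\Lambda^2(H/\Lambda)^q$ and $|\vv w|\lap\Lambda H$. Since $s+r\ge3$ and $H^r\le K^m$, the sum \eqref{rank1} is
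$$
\lap K^{m-s}\Lambda^3(H/\Lambda)^{r+q}(\Lambda H)^{q-s}=K^{m-s}H^{3r+2-s}\Lambda^{3-s-r}\le K^{2m}H^{2r}\cdot K^{-s}H^{2-s}.
$$
The last factor is $K^{-2}$ if $m\ge2$, and is $H/K\le H^{-1}$ if $m=1$. In both cases it is small.

\smallskip

\noindent$\bullet$ Let $\Lambda>H$. Fix $h,h'$ and consider two representations
$$
\vv w=a\vv u+a'\vv u'=b\vv v+b'\vv v'.
$$
Taking exterior products with $\vv u$ and $\vv u'$ gives $|\vv w|^{-1}\lap H/(\Lambda D)$, where $D$ refers to $(\vv u,\vv u')$. The last coordinate shows that $(a,a')=(b,b')+t(h',-h)/\varrho$ with an integer $|t|\ll\Lambda\varrho/H$. Fix $\vv u,\vv u'$. If $t=0$ there are $O(\Lambda^2)$ choices of $(b,b')$. If $t\ne0$, choose $i$ with $h'u_i\ne hu_i'$. Then
$$
b(v_i-u_i)+b'(v_i'-u_i')=t(h'u_i-hu_i')/\varrho\ne0 .
$$
One of the two products on the left is non-zero. Choosing the factors of the other product and applying the divisor bound leaves $\lap\Lambda H$ choices of $(b,b')$ for each $t$. Altogether there are $\lap\varrho\Lambda^2$ choices of $(t,b,b')$. Each determines $\vv w$, and hence determines $(\vv v,\vv v')$ up to $\lap1$ choices. By \eqref{sums} and $s\ge1$, the sum \eqref{rank1} is
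$$
\lap(K/\Lambda)^m\sum_{h,h'}\varrho\Lambda^2\cdot\frac H\Lambda\cdot H^{2r-2}\lap K^mH^{2r+1}.
$$
Finally, $K^m\ge H^2$. For $m\ge2$ this holds because $K\ge\Lambda>H$, and for $m=1$ because $r\ge2$. So the contribution is $\lap K^{2m}H^{2r-1}$.

\smallskip

This proves \eqref{count}, and with it Theorem~\ref{t3}.\qed

\end{document}
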